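\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Inverse scattering on the hexagonal quantum graph]
{A short proof of the inverse scattering theorem for the hexagonal quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ando, Isozaki, Korotyaev and Morioka: on the
hexagonal quantum graph, a finitely supported symmetric perturbation of the edge
potentials can be recovered from the S-matrix on any interval of energies. The proof
inserts two solutions supported in half-planes into an integral identity, so that only
one edge contributes.
\end{abstract}

\maketitle

\section{Introduction}

Place an operator $-d^2/dz^2+q_e(z)$, $0<z<1$, on each edge $e$ of the hexagonal lattice,
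and couple these operators by the Kirchhoff condition. We fix a known real background
$q_0\in L^2(0,1)$ with $q_0(z)=q_0(1-z)$. By a \emph{potential} we mean a family
$q=\{q_e\}$ with the following properties.

\medskip
\noindent{\bf (Q-1)} \ \emph{Each $q_e$ is a real function in $L^2(0,1)$.}

\smallskip
\noindent{\bf (Q-2)} \ \emph{Only finitely many $q_e$ differ from $q_0$.}

\smallskip
\noindent{\bf (Q-3)} \ \emph{Each $q_e$ is symmetric: $q_e(z)=q_e(1-z)$.}

\medskip
\noindent
The resulting self-adjoint operator $H_q$ has an S-matrix $S_q(\lambda)$ for $\lambda$ in
the essential spectrum $\sigma_e(H_q)$, outside a discrete set $\mathcal T$. The
definitions are recalled in \S\ref{S2}. Our purpose is a new proof of the next theorem.

\begin{theorem}\label{main}
Assume (Q-1), (Q-2), (Q-3), and let $I\subset\sigma_e(H_q)\setminus\mathcal T$ be a
nonempty open interval. Then $S_q(\lambda)$, $\lambda\in I$, uniquely determines $q_e$ for
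every edge $e$, and $q_e$ can be reconstructed from these data.
\end{theorem}

For $q_0=0$ we have $\sigma_e(H_q)=[0,\infty)$, and this is Theorem 1.1 of Ando, Isozaki,
Korotyaev and Morioka \cite{AIKM}. For general $q_0$ it is their Theorem 1.2.

In \S\ref{S3} we show that $S_q(\lambda)=S_p(\lambda)$ implies $\int(q-p)uv=0$ for all
solutions $u$, $v$ of the two Schr\"odinger equations, however fast they grow. In
\S\ref{S4} we take $u$ and $v$ supported in two half-planes which isolate an outermost
edge where $q\ne p$. The integral is then a Wronskian on that edge, and it contradicts
the following classical result (see also \cite{PT} and \cite[Theorem 1.4.3]{FY}).

\begin{theorem}[Borg \cite{Borg}]\label{borg}
A real symmetric $q\in L^2(0,1)$ is determined by the Dirichlet eigenvalues of
$-d^2/dz^2+q$ on $(0,1)$.
\end{theorem}

\noindent
The Gel'fand--Levitan method makes Theorem \ref{borg} constructive \cite{FY}. Uniqueness
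in Theorem \ref{main} is proved in \S\ref{uniq}, and \S\ref{rec} turns the same argument
into a reconstruction.

The earlier proofs first convert the S-matrix into the Dirichlet-to-Neumann map of a
bounded domain. This step rests on a Rellich type theorem, radiation conditions and an
exterior boundary value problem \cite{AIM16,AIM18,AIKM,BEILL}. The boundary problem is
then solved along zigzag lines in \cite{AIKM}. Wu, Yang and Bondarenko \cite{WYB} pointed
out that this strategy meets difficulties because the vertex equation has unknown
coefficients, and they treated the square lattice layer by layer. The closest work to
ours is \cite{ABE}, which gives a layer-by-layer reconstruction for the square and
hexagonal lattices. It also recovers $\delta$-couplings, which we do not consider. The
proof below needs neither the conversion nor the analytic continuation of the S-matrix,
and its uniqueness part needs no induction over layers.

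The ingredients have well-known sources. Solutions vanishing on one side of a line go back
to Curtis and Morrow \cite{CM} and are used in \cite{IM,AIM18,AIKM,WYB,ABE}. Identities
for products of solutions are standard in the Calder\'on problem and in fixed energy
scattering \cite{SU,Al,Ra}; see \cite{BGG} for graphs. The polynomial division in Lemma
\ref{bloch} is the algebraic step of the discrete Rellich theorems \cite{KV,AIM16}, and
the irreducibility it uses is known \cite{AIM16,LS}; we include the proof. Reading the
Dirichlet spectrum of an edge from either a characteristic function or a Weyl function
follows \cite{WYB,ABE}. What appears to be new is the pairing of two half-plane solutions
at a single edge, directly from the S-matrix.

We write $\la f,g\ra=\sum_e\int_0^1f_eg_e\,dz$, without complex conjugation, and $L^2_c$
for the space of $L^2$ functions supported on finitely many edges. The index $0$ refers
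to the background potential, equal to $q_0$ on every edge.

\section{Quantum graph}\label{S2}

\subsection{Vertex equation}
The vertices of the lattice are
\[
a_{jk}=j\,(\sqrt3,0)+k\,\big(\tfrac{\sqrt3}2,\tfrac32\big),\qquad
b_{jk}=a_{jk}+\big(\tfrac{\sqrt3}2,\tfrac12\big),\qquad j,k\in\mathbf Z .
\]
Two vertices are joined by an edge, written $x\sim y$, when their distance is $1$. Thus
\[
a_{jk}\sim b_{jk},\ b_{j-1,k},\ b_{j,k-1},\qquad
b_{jk}\sim a_{jk},\ a_{j+1,k},\ a_{j,k+1}.
\]
The Kirchhoff condition says that at each vertex the function is continuous and its three
outgoing derivatives add up to zero. Let $\N_q=\N_q(\lambda)$ be the space of all
functions $u$ which are $H^2$ on each edge, satisfy the Kirchhoff condition, and solve
$-u''+qu=\lambda u$. No condition is imposed at infinity.

Let $\phi_e(z)$ solve the equation on $e$ with $\phi_e(0)=0$, $\phi_e'(0)=1$, and put
\[
s_e(\lambda)=\phi_e(1),\qquad c_e(\lambda)=\phi_e'(1).
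\]
These are entire functions without common zeros, and the zeros of $s_e$ are the Dirichlet
eigenvalues of $q_e$. By (Q-3) they do not depend on the orientation of $e$. Put
$t=3c_0(\lambda)$ and
\[
\mathcal T=\{\lambda\,;\ t=0,\pm1,\pm3\}\cup\bigcup_e\{\lambda\,;\ s_e(\lambda)=0\}.
\]
The set $\sigma_e(H_q)=\sigma(H_0)$ consists of the real $\lambda$ with $|t|\le3$
\cite{KP}. Hence for $\lambda\in I$
\begin{equation}\label{range}
0<|t|<3,\qquad |t|\ne1,\qquad s_e\ne0\ \text{ for all }e .
\end{equation}
On an edge $e=xy$, with $z$ measured from $x$, every solution has the form
$\big(u(x)\phi_e(1-z)+u(y)\phi_e(z)\big)/s_e$. So restriction to the vertices identifies
$\N_q$ with the space of solutions of the \emph{vertex equation}
\begin{equation}\label{vertex}
\sum_{y\sim x}\frac{u(y)-c_{xy}\,u(x)}{s_{xy}}=0\qquad\text{at every vertex }x .
\end{equation}

For the background, \eqref{vertex} reads $\sum_{y\sim x}u(y)=t\,u(x)$. As $t\neq0$, we can
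eliminate the values $u(b_{jk})$. This identifies $\N_0$ with the space of functions
$U(j,k)=u(a_{jk})$ on $\mathbf Z^2$ such that
\begin{equation}\label{P}
P(\tau_1,\tau_2)U=0,\qquad P(X,Y)=(1+X+Y)(1+X^{-1}+Y^{-1})-t^2,
\end{equation}
where $\tau_1,\tau_2$ are the unit shifts. The \emph{Bloch wave} $\psi_\xi\in\N_0$ is given
by $U(n)=e^{in\cdot\xi}$, with $\xi$ on the curve
\[
M_\lambda=\{\xi\in(\mathbf R/2\pi\mathbf Z)^2\,;\ |1+e^{i\xi_1}+e^{i\xi_2}|=|t|\}.
\]
The modulus here takes the values $0$ and $3$. So $M_\lambda$ separates the torus, and is
therefore an infinite set.

\subsection{Resolvent and S-matrix}
The S-matrix is defined through the boundary value of $R_q(\zeta)=(H_q-\zeta)^{-1}$. We
need this boundary value only at almost every energy, where its existence is elementary.

\begin{lemma}\label{lap}
For almost every real $\lambda$ and all $f\in L^2_c$, the limit
$R_qf=\lim_{\epsilon\downarrow0}R_q(\lambda+i\epsilon)f$ exists in $H^2$ of every edge.
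\end{lemma}

\begin{proof}
Take an orthonormal basis $\{g_i\}$ of real functions, each supported on one edge. By
Fatou's theorem on Cauchy transforms of measures, for almost every $\lambda$ all
$\la R_q(\zeta)g_i,g_j\ra$ converge as $\zeta=\lambda+i\epsilon\to\lambda$. On a given edge,
$R_q(\zeta)f$ is a particular solution plus a combination of two fundamental solutions,
and these three functions can be taken $H^2$-continuous in $\zeta\in\mathbf C$. For $\zeta$
near $\lambda$, the pairings with two suitable $g_j$ determine the two coefficients. So
$R_q(\zeta)f$ converges on every edge as soon as all $\la R_q(\zeta)f,g_j\ra$ converge.
This holds for $f=g_i$, and then for every $f\in L^2_c$, because
$\la R_q(\zeta)f,g_j\ra=\la f,R_q(\zeta)g_j\ra$.
\end{proof}

From now on $\lambda$ is a point of $I$ at which Lemma \ref{lap} holds for the finitely
many potentials under discussion, the background included. Put $V_q=q-q_0$. Passing to the
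limit, we see that $R_qf$ satisfies the Kirchhoff condition and
$(-d^2/dz^2+q-\lambda)R_qf=f$, and that on $L^2_c$
\begin{equation}\label{res}
\la R_qf,g\ra=\la f,R_qg\ra,\qquad R_0-R_q=R_qV_qR_0=R_0V_qR_q .
\end{equation}

The S-matrix is the operator on $L^2(M_\lambda)$ given by the usual stationary formula
(cf.\ \cite[\S3.4]{AIKM})
\[
S_q(\lambda)=1-2\pi i\,\mathcal F_0T_q\mathcal F_0^{\,*},\qquad T_q=V_q-V_qR_qV_q .
\]
Here $(\mathcal F_0f)(\xi)=\kappa(\xi)\la f,\psi_{-\xi}\ra$ is the spectral representation
of $H_0$. The normalizing factor $\kappa$ is continuous, has no zeros, and depends only on
$q_0$ and $\lambda$. The integral kernel of $1-S_q(\lambda)$ is thus continuous, and to know
$S_q(\lambda)$ is to know
\begin{equation}\label{data}
\la T_q\psi_\eta,\psi_\xi\ra,\qquad \xi,\eta\in M_\lambda .
\end{equation}

\section{From S-matrix to an integral identity}\label{S3}

\subsection{Completeness of Bloch waves}

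\begin{lemma}\label{bloch}
On any finite set of edges, each $\psi\in\N_0$ coincides with a finite linear combination
of Bloch waves.
\end{lemma}

\begin{proof}
We first check that the polynomial
\[
XYP=mY^2+\big(m^2+(1-t^2)X\big)Y+mX,\qquad m=1+X,
\]
is irreducible. Its coefficients in $\mathbf C[X]$ are coprime, since $t^2\ne1$. Its
discriminant in $Y$ is
\[
\big(m^2-(1+|t|)^2X\big)\big(m^2-(1-|t|)^2X\big).
\]
The two factors have no common root, since $t\ne0$. The second has simple roots, since
$0<(1-|t|)^2<4$. So the discriminant is not a square in $\mathbf C(X)$, and Gauss's lemma
gives irreducibility.

On finitely many edges, $\psi$ depends linearly on finitely many values $U(n)$. By duality
it suffices to prove the following: if a finite sum $\sum f_ne^{in\cdot\xi}$ vanishes on
$M_\lambda$, then $\sum f_nU(n)=0$. The Laurent polynomial $F=\sum f_nX^{n_1}Y^{n_2}$ has
infinitely many zeros in common with $P$. By B\'ezout's theorem $F=GP$ for a Laurent
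polynomial $G$. Hence $\sum f_nU(n)=\big(G(\tau)P(\tau)U\big)(0)=0$ by \eqref{P}.
\end{proof}

The number $\la T_q\psi,\chi\ra$ involves $\psi$ and $\chi$ only on the finitely many edges
where $V_q\ne0$. Therefore \eqref{data} and Lemma \ref{bloch} show that
\begin{equation}\label{known}
S_q(\lambda)\ \text{ determines }\ \la T_q\psi,\chi\ra\ \text{ for all }\psi,\chi\in\N_0 .
\end{equation}

\subsection{Products of solutions}

\begin{lemma}\label{ident}
(1) The map $u\mapsto\psi=u+R_0V_qu$ is a bijection from $\N_q$ to $\N_0$, and
$T_q\psi=V_qu$.

\noindent
(2) Let $p,q$ be potentials, and let $\psi,\chi\in\N_0$ correspond in this way to
$u\in\N_q$, $v\in\N_p$. Then
\begin{equation}\label{id}
\la(q-p)u,v\ra=\la T_q\psi,\chi\ra-\la T_p\psi,\chi\ra .
\end{equation}
\end{lemma}

\begin{proof}
The operator $1+R_0V_q$ maps $\N_q$ to $\N_0$, and $1-R_qV_q$ maps $\N_0$ to $\N_q$. They
are mutually inverse by \eqref{res}. Hence $T_q\psi=V_q(1-R_qV_q)\psi=V_qu$. Since $T_p$ is
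symmetric,
\begin{align*}
\la T_q\psi,\chi\ra&=\la V_qu,\chi\ra=\la V_qu,v\ra+\la V_qu,R_0V_pv\ra,\\
\la T_p\psi,\chi\ra&=\la\psi,V_pv\ra=\la u,V_pv\ra+\la R_0V_qu,V_pv\ra .
\end{align*}
The last terms agree by \eqref{res}, and subtraction gives \eqref{id}.
\end{proof}

\section{Inverse scattering}\label{S4}

\subsection{Solutions supported in a half-plane}
Let $\Pi_0=\mathbf R\times[1/4,\infty)$. Its boundary passes through the midpoints of the
edges of the zigzag path $\dots,a_{00},b_{00},a_{10},b_{10},\dots$ and meets no other edge.
By a \emph{half-plane} we mean the image of $\Pi_0$ under a symmetry of the lattice, and we
call its boundary an \emph{axis}. Both sides of an axis are half-planes, by the point
reflection in the midpoint of an edge. The midpoint of any edge $e$ lies on two axes, which
make the angles $\pm\pi/6$ with $e$.

\begin{lemma}\label{half}
Let $\Pi$ be a half-plane and $q$ a potential.

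\noindent
(1) If $u$ is given at the vertices outside $\Pi$ and satisfies \eqref{vertex} at each
vertex with no neighbor in $\Pi$, then $u$ extends to an element of $\N_q$.

\noindent
(2) There is $u\in\N_q$ which vanishes on every edge with midpoint outside $\Pi$, and on
every edge $e$ crossing $\partial\Pi$ is a nonzero multiple of $\phi_e(z)$, with $z$
measured from the end outside $\Pi$.
\end{lemma}

\begin{proof}
We may take $\Pi=\Pi_0$. Then $u(a_{jk})$ is given for $k\le0$ and $u(b_{jk})$ for $k<0$.
Proceed successively for $k=0,1,2,\dots$. The equations \eqref{vertex} at the vertices
$a_{jk}$, $j\in\mathbf Z$, form a recurrence linking $u(b_{j-1,k})$ and $u(b_{jk})$, with
both coefficients nonzero. Solve it in both directions from $u(b_{0k})=1$. The equation at
$b_{jk}$ then defines $u(a_{j,k+1})$. This proves (1). If the given values are zero, the
recurrence for $k=0$ is homogeneous, so no $u(b_{j0})$ vanishes. This proves (2).
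\end{proof}

\begin{lemma}\label{corner}
Every nonempty finite set $D$ of edges contains an edge $e$ with the following property.
There are half-planes $\Pi,\Pi'$, bounded by the two axes through the midpoint of $e$, such
that $\Pi\cap\Pi'$ contains the midpoint of no other edge of $D$.
\end{lemma}

\begin{proof}
Choose $e\in D$ whose midpoint $\mu$ is farthest from the origin. Every other midpoint
$\mu'$ satisfies $\mu\cdot(\mu'-\mu)<0$. Choose direction vectors $d,d'$ of the two axes
with $\mu\cdot d\ge0$ and $\mu\cdot d'\ge0$. The sector $\mu+[0,\infty)d+[0,\infty)d'$ is
of the form $\Pi\cap\Pi'$, and contains no $\mu'$.
\end{proof}

\subsection{Uniqueness}\label{uniq}
Let $p\ne q$ be potentials with $S_p(\lambda)=S_q(\lambda)$ on $I$. Apply Lemma \ref{corner}
to $D=\{e\,;\ q_e\ne p_e\}$ to obtain $e,\Pi,\Pi'$. By Lemma \ref{half} (2), take
$u\in\N_q$ for $\Pi$ and $v\in\N_p$ for $\Pi'$. Then $uv=0$ on every edge of $D$ other than
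$e$.

Write $\phi,s,c$ for the functions attached to $q_e$, and $\tilde\phi,\tilde s,\tilde c$ for
those attached to $p_e$. Parametrize $e$ so that $z=1$ is its end in $\Pi'$. After scaling,
we have $v=\tilde\phi(z)$ on $e$, and $u=\phi(z)$ or $u=\phi(1-z)$ according as this end
lies in $\Pi$ or not. Since $(u'v-uv')'=(q_e-p_e)uv$,
\begin{equation}\label{wr}
\la(q-p)u,v\ra=\big[u'v-uv'\big]_0^1=
\begin{cases}
c\,\tilde s-s\,\tilde c&\text{if }u=\phi(z),\\
s-\tilde s&\text{if }u=\phi(1-z).
\end{cases}
\end{equation}
The left-hand side is zero by \eqref{known} and \eqref{id}. Which case occurs does not depend
on $\lambda$. So one of the entire functions $c\tilde s-s\tilde c$, $s-\tilde s$ vanishes
almost everywhere on $I$, hence identically. In both cases $s$ and $\tilde s$ have the same
zeros, because $c\ne0$ at the zeros of $s$ and $\tilde c\ne0$ at the zeros of $\tilde s$.
Theorem \ref{borg} gives $q_e=p_e$, which contradicts $e\in D$. \qed

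\subsection{Reconstruction procedure}\label{rec}
As in \cite{AIKM}, the procedure starts from a bound for the support of $V_q$. Take an open
triangle $\Delta$, the complement of the union of three half-planes, which contains the
midpoints of all edges with $q_e\ne q_0$. Let $\Delta'$ be the set of points at distance
less than $2$ from $\Delta$. For $\psi\in\N_0$, let $u_\psi=\psi-R_0T_q\psi$ be the
corresponding element of $\N_q$ (Lemma \ref{ident}).

Let $D$ be the set of edges on which $q$ is still unknown. Initially it consists of all
edges with midpoint in $\Delta$. Take $e,\Pi,\Pi'$ from Lemma \ref{corner}. We shall
compute the two solutions of \S\ref{uniq} far enough to read $q_e$ from \eqref{wr}.

\medskip
\noindent{\it 1st step. Compute $u_\psi$ outside $\Delta$.}
Let $g\in L^2_c$ be supported on an edge with midpoint outside $\Delta$. This midpoint lies
in one of the three half-planes. Lemma \ref{half} (1), applied to that half-plane and the
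background, produces $\chi\in\N_0$ equal to $R_0g$ on all edges with midpoint in $\Delta$.
Hence
\[
\la u_\psi,g\ra=\la\psi,g\ra-\la T_q\psi,\chi\ra ,
\]
which is known by \eqref{known}. So $u_\psi$ is known on all edges with midpoint outside
$\Delta$, and in particular at all vertices outside $\Delta$.

\medskip
\noindent{\it 2nd step. Select $\psi$.}
Let $e_1=e,e_2,e_3,\dots$ be the consecutive edges with midpoints on the ray
$\partial\Pi\cap\Pi'$, and let $e_n$ be the first with midpoint outside $\Delta$. Choose
$\psi$ so that $u=u_\psi$ vanishes at the vertices of $\Delta'\setminus(\Delta\cup\Pi)$ and
equals $1$ at the end of $e_n$ in $\Pi$. By the 1st step and Lemma \ref{bloch}, this is a
known finite linear system for a combination of Bloch waves. By Lemma \ref{half} (2) it has
a solution.

Any solution satisfies $u=0$ at all vertices of $\Delta'\setminus\Pi$. To see this, take
$\Pi=\Pi_0$ and order these vertices by height, and from left to right at equal height.
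Let $x\in\Delta\setminus\Pi$. Use \eqref{vertex} at $a_{jk}$ if $x=b_{jk}$, and at $b_{jk}$ if
$x=a_{j,k+1}$. This expresses $u(x)$ linearly through values at earlier vertices within
distance $\sqrt3$ of $x$, so the claim follows by induction.

\medskip
\noindent{\it 3rd step. Normalize $u$ on $e$.}
For $i\le n$ we now have $u=\alpha_i\phi_{e_i}$ on $e_i$, with $z$ measured from the end
outside $\Pi$. For $i<n$, let $w_i$ be the common vertex of $e_i$ and $e_{i+1}$. It lies in
$\Delta'$ together with its neighbors, so the Kirchhoff condition gives
\[
\alpha_is_{e_i}=\alpha_{i+1}s_{e_{i+1}}\quad\text{if }w_i\in\Pi,\qquad
\alpha_i=-\alpha_{i+1}\quad\text{if }w_i\notin\Pi .
\]
The edges $e_2,\dots,e_n$ are not in $D$, and $\alpha_ns_{e_n}=1$. Going backwards, we obtain
the nonzero number $\alpha_1s_e$ if $w_1\in\Pi$, and the nonzero number $\alpha_1$ otherwise.
Note that $w_1$ is the end of $e$ in $\Pi'$, because $e_2\subset\Pi'$.

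\medskip
\noindent{\it 4th step. Recover $q_e$.}
Let $p$ be the known potential equal to $q_0$ on $D$ and to $q$ elsewhere. Take $v\in\N_p$ for
$\Pi'$ as in \S\ref{uniq}. The number $J=\la(q-p)u,v\ra$ is known by \eqref{known} and
\eqref{id}. By the 2nd step only $e$ contributes to it, and \eqref{wr} gives
\[
\frac{c_e}{s_e}=\frac1{s_0}\Big(c_0+\frac{J}{\alpha_1s_e}\Big)\quad\text{if }w_1\in\Pi,
\qquad
s_e=s_0+\frac{J}{\alpha_1}\quad\text{if }w_1\notin\Pi .
\]
Thus $c_e/s_e$ or $s_e$ is known almost everywhere on $I$, and hence on $\mathbf C$ by
analytic continuation. The poles of the former, or the zeros of the latter, are the Dirichlet
eigenvalues of $q_e$. They give $q_e$ by Theorem \ref{borg}.

\medskip
Remove $e$ from $D$ and repeat. After finitely many rounds $D$ is empty, and Theorem
\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Stable determination of conductivity by boundary
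measurements}, Appl. Anal. \textbf{27} (1988), 153--172.

\bibitem{ABE} K. Ando, E. Bl{\aa}sten, P. Exner, H. Isozaki, E. Korotyaev, M. Lassas, J. Lu and
H. Morioka, \emph{Inverse problems for quantum graph associated with square and hexagonal
lattices}, arXiv:2409.02605.

\bibitem{AIKM} K. Ando, H. Isozaki, E. Korotyaev and H. Morioka, \emph{Inverse scattering on the
quantum graph for graphene}, arXiv:2102.05217.

\bibitem{AIM16} K. Ando, H. Isozaki and H. Morioka, \emph{Spectral properties of Schr\"odinger
operators on perturbed lattices}, Ann. Henri Poincar\'e \textbf{17} (2016), 2103--2171.

\bibitem{AIM18} K. Ando, H. Isozaki and H. Morioka, \emph{Inverse scattering for Schr\"odinger
operators on perturbed lattices}, Ann. Henri Poincar\'e \textbf{19} (2018), 3397--3455.

\bibitem{BEILL} E. Bl{\aa}sten, P. Exner, H. Isozaki, M. Lassas and J. Lu, \emph{Inverse problems
for locally perturbed lattices -- Discrete Hamiltonian and quantum graph}, Ann. H. Lebesgue
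\textbf{7} (2024), 267--305.

\bibitem{Borg} G. Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe}, Acta
Math. \textbf{78} (1946), 1--96.

\bibitem{BGG} J. Boyer, J. J. Garzella and F. Guevara Vasquez, \emph{On the solvability of the
discrete conductivity and Schr\"odinger inverse problems}, arXiv:1510.02848.

\bibitem{CM} E. B. Curtis and J. A. Morrow, \emph{Inverse Problems for Electrical Networks},
World Scientific, 2000.

\bibitem{FY} G. Freiling and V. Yurko, \emph{Inverse Sturm--Liouville Problems and Their
Applications}, Nova Science, 2001.

\bibitem{IM} H. Isozaki and H. Morioka, \emph{Inverse scattering at a fixed energy for discrete
Schr\"odinger operators on the square lattice}, Ann. Inst. Fourier \textbf{65} (2015),
1153--1200.

\bibitem{KP} P. Kuchment and O. Post, \emph{On the spectra of carbon nano-structures}, Comm. Math.
Phys. \textbf{275} (2007), 805--826.

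\bibitem{KV} P. Kuchment and B. Vainberg, \emph{On the structure of eigenfunctions corresponding
to embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys.
\textbf{268} (2006), 673--686.

\bibitem{LS} W. Li and S. P. Shipman, \emph{Irreducibility of the Fermi surface for planar
periodic graph operators}, arXiv:1909.04197.

\bibitem{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Ra} A. G. Ramm, \emph{Recovery of the potential from fixed-energy scattering data},
Inverse Problems \textbf{4} (1988), 877--886.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse
boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem{WYB} D. Wu, C.-F. Yang and N. P. Bondarenko, \emph{Inverse spectral problem for the
Schr\"odinger operator on the square lattice}, Inverse Problems \textbf{40} (2024), 055008.

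\end{thebibliography}

\end{document}
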